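\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inte}{\int_{\mathbb{R}^2}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title{Uniqueness of Minimizing Travelling Waves for the Planar Gross-Pitaevskii Equation at Small Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The planar Gross-Pitaevskii energy admits minimizers at every prescribed momentum $p>0$, and these minimizers are subsonic travelling waves. Their uniqueness, up to phase and translation, was established by Chiron and Pacherie for large $p$. We prove that it also holds for all small $p$, so that each of these rarefaction pulses is orbitally stable. More generally, we show that at every speed close to the speed of sound there is only one travelling wave whose energy is at most $\Lambda$ times that of the rescaled KP-I lump, for any fixed $1<\Lambda<3$.
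\end{abstract}

\section{Introduction}

The Gross-Pitaevskii equation
\begin{equation}\label{GP}
i\partial_t\Psi=\Delta\Psi+(1-|\Psi|^2)\Psi\ \ \text{in}\ \ \R^2\times\R
\end{equation}
is a basic model of superfluids and Bose-Einstein condensates. Its travelling waves $\Psi=u(x_1-ct,x_2)$, which solve
\begin{equation}\label{TW}
ic\,\partial_1u+\Delta u+(1-|u|^2)u=0\ \ \text{in}\ \ \R^2,
\end{equation}
have been studied intensively since the computations of Jones and Roberts \cite{JR}. We are concerned with the waves given by the constrained problem
\begin{equation}\label{ep}
e(p):=\inf\big\{E(u):\ u\in\mathcal X\ \text{and}\ P(u)=p\big\},\quad p>0.
\end{equation}
Here $\mathcal X$ is the set of all $u\in H^1_{\rm loc}(\R^2,\mathbb C)$ with finite energy
\[
E(u):=\frac12\inte|\nabla u|^2dx+\frac14\inte(1-|u|^2)^2dx,
\]
and $P$ is the momentum. If $u=\varrho e^{i\varphi}$ and $\varrho$ is bounded away from zero, then
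\[
P(u)=\frac12\inte(1-\varrho^2)\,\partial_1\varphi\,dx.
\]
This is the only case that we need, and we refer to \cite{CM17} for the definition of $P$ on all of $\mathcal X$. The purpose of this paper is to show that the minimizer of $e(p)$ is unique when $p$ is small.

The existence theory for (\ref{TW}) began with \cite{BS}. Solutions of finite energy are now known for almost every speed below the sound speed $\sqrt2$ by \cite{BR}, and for every such speed by the recent work \cite{GLQW}. Problem (\ref{ep}) was solved by B\'ethuel, Gravejat and Saut \cite{BGS09}. We quote the result in the form obtained later by Chiron and Mari\c{s}, which includes stability.

\medskip
\noindent{\bf Theorem A (\cite{BGS09,CM17})} {\em The function $e$ is concave and increasing, and for every $p>0$ the following hold.
\begin{enumerate}
\item The set $\mathcal S_p$ of minimizers of $e(p)$ is not empty.
\item Every $u\in\mathcal S_p$ solves (\ref{TW}) for a speed $c\in(0,\sqrt2)$ satisfying $e'(p^+)\le c\le e'(p^-)$.
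\item The set $\mathcal S_p$ is orbitally stable under (\ref{GP}) for the semi-distance $d(u,\tilde u)=\|\nabla u-\nabla\tilde u\|_{2}+\||u|-|\tilde u|\|_{2}$.
\end{enumerate}}

According to the numerical picture of \cite{JR}, the minimizers form a single smooth branch, which joins a pair of distant vortices ($p\to\infty$) to a shallow rarefaction pulse ($p\to0$). Whether $\mathcal S_p$ is indeed a single orbit of phase shifts and translations is a long-standing question, see \cite{BGS09,BGSs,CP}. There are two obstacles. First, Theorem A shows that all minimizers of $e(p)$ have the same speed only for $p$ outside a countable set. Second, the speed is not expected to determine the wave, since several other branches were found numerically in \cite{CS}.

Chiron and Pacherie \cite{CP} answered the question for large $p$. For small $p$, it was proved in \cite{BGS08} that the rescaled minimizers converge along subsequences to a ground state of the KP-I equation, see also \cite{CM14}. Conversely, travelling waves near the KP-I lump were constructed in \cite{LWWY} for $c$ close to $\sqrt2$. To our knowledge, the uniqueness of minimizers at this end of the branch has remained open. Our main result settles it.

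\begin{thm}\label{th1}
There exists $p_0>0$ such that for every $0<p<p_0$, the problem $e(p)$ has a unique minimizer, up to phase and translation. Moreover:
\begin{enumerate}
\item The minimizer has no zeros and is orbitally stable, modulo phase and translation, for the semi-distance $d$. It can be normalized so that $u(x_1,-x_2)=u(x)$ and $u(-x_1,x_2)=\overline{u(x)}$.
\item The function $e$ is $C^1$ and strictly concave on $(0,p_0)$. The speed $c=e'(p)$ takes every value in an interval $(c_0,\sqrt2)$ exactly once, and $\sqrt{2-c^2}\sim\frac{3p}{4\pi}$ as $p\to0$.
\end{enumerate}
\end{thm}

We derive Theorem \ref{th1} from a classification at fixed speed, in which neither minimality nor symmetry is assumed. Set
\[
\eps:=\sqrt{2-c^2}\quad\text{and}\quad E_*:=\frac{4\sqrt2\,\pi}{3},
\]
so that $E_*\eps$ is, to leading order, the energy carried by one KP-I lump.

\begin{thm}\label{th2}
Let $1<\Lambda<3$. If $c<\sqrt2$ is close enough to $\sqrt2$, then (\ref{TW}) has exactly one nonconstant solution $u\in\mathcal X$ with $E(u)\le\Lambda E_*\eps$, up to phase and translation.
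\end{thm}

The existence part of Theorem \ref{th2} is essentially that of \cite{LWWY}, and the new part is uniqueness. The number $3$ is the level of the first excited KP-I solitary wave. The computations of \cite{CS} indicate that it cannot be increased, but we do not prove this. Uniqueness for intermediate values of $p$ also remains open.

Our strategy comes from the work of Guo and Zeng \cite{GZ} on boson stars. In that problem, Lenzmann \cite{L} had proved uniqueness for small masses outside a countable set, the exceptions arising from a possible lack of smoothness of the minimal energy. Guo and Zeng removed them by studying the normalized difference of two minimizers in a singular limit. They combined the nondegeneracy of the limit problem with a Pohozaev identity, which deals with the unknown Lagrange multipliers. We use the same two tools in the transonic limit. Normalized differences give Lemma \ref{lem:lin}, and the Pohozaev identity of Lemma \ref{lem:poh} shows that every minimizer satisfies the bound of Theorem \ref{th2} with $\Lambda=2$, whatever its speed.

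In contrast with \cite{GZ}, the waves are not radial, their tails are algebraic, and the limit equation has infinitely many solutions. For this equation we rely on the theorems of Liu and Wei \cite{LW} and of Liu, Wei and Yang \cite{LWY}, recalled in Theorem B below. They leave the possibility that a wave splits into two distant lumps. We exclude it by proving that the force between two lumps at distance $L$ has exact order $L^{-3}$ in every direction, uniformly in $\eps$. For the KP-I equation itself, the interaction of distant lumps was computed formally in \cite{GPS}. Writing (\ref{TW}) as a convolution equation follows \cite{G04,BGS08}.

The paper has two further sections. Section 2 describes the rescaled waves as $\eps\to0$, and their uniform decay is proved in Subsection 2.1. In Section 3 we prove Theorem \ref{th2} and then deduce Theorem \ref{th1}.

\section{Analytical Properties of Travelling Waves as $\eps\to0$}

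The goal of this section is Proposition \ref{prop:dec}, which says that a wave as in Theorem \ref{th2} is close to one or two lumps. We write $\jp y=(1+|y|^2)^{1/2}$, and we use the same letter for a symbol and for the corresponding Fourier multiplier.

The limit problem is the equation of KP-I solitary waves,
\begin{equation}\label{KP}
\partial_1^2\big(\partial_1^2w-w+3w^2\big)-\partial_2^2w=0\ \ \text{in}\ \ \R^2.
\end{equation}
For $w\in H^2(\R^2)$ it is equivalent to $w=3m(w^2)$, where $m(\xi):=\xi_1^2/(\xi_1^4+|\xi|^2)$. We have $m\le\min\{(1+\xi_1^2)^{-1},(2|\xi_2|)^{-1}\}$ and $\int_\R m^{5/3}d\xi_2=C|\xi_1|(1+\xi_1^2)^{-7/6}$, so that
\begin{equation}\label{m}
0\le m\le C\jp\xi^{-1}\quad\text{and}\quad m\in L^{5/3}(\R^2).
\end{equation}
The lump is the solution
\[
Q(y):=2\partial_1^2\log(3+|y|^2)=\frac{4(3-y_1^2+y_2^2)}{(3+|y|^2)^2},\qquad\|Q\|_2^2=\frac{8\pi}{3}.
\]

\noindent{\bf Theorem B} {\em
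\begin{enumerate}
\item {\rm(\cite{LW})} If $\phi$ is smooth, tends to zero at infinity and satisfies $\partial_1^2(\partial_1^2\phi-\phi+6Q\phi)-\partial_2^2\phi=0$, then $\phi\in{\rm span}\{\partial_1Q,\partial_2Q\}$.
\item {\rm(\cite{LWY})} Let $w\not\equiv0$ be a smooth real solution of (\ref{KP}) with $|w|\le C\jp y^{-2}$. Then $w=2\partial_1^2\log\tau$, where the tau function $\tau>0$ is a polynomial of degree $n(n+1)$ for some integer $n\ge1$. The case $n=1$ gives only the translates of $Q$.
\end{enumerate}}

The tau function satisfies the bilinear form of (\ref{KP}), namely $2\Delta\log\tau=\partial_1^2w+3w^2$. Its logarithm has mean value $n(n+1)\log r+O(1)$ on $\partial B_r$. If also $|\nabla w|\le C\jp y^{-2}$, then integration over large discs gives $3\|w\|_2^2=4\pi n(n+1)$. Hence, for such solutions,
\begin{equation}\label{gap}
\text{either $w$ is a translate of $Q$, or }\ \|w\|_2^2\ge3\|Q\|_2^2.
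\end{equation}

Now let $u\in\mathcal X$ solve (\ref{TW}) with $0<c<\sqrt2$. Then $u$ is smooth, and $u$ and each of its derivatives are bounded by universal constants, see \cite{F,BGS09}. Using $\Delta u=-ic\partial_1u-(1-|u|^2)u$, we obtain by induction that $\|\nabla u\|_{H^s}+\|1-|u|^2\|_{H^s}\le C_s\sqrt{E(u)}$ for all $s\in\mathbb N$. If $E(u)$ is below a small universal constant, it follows that $u=\varrho e^{i\varphi}$ with $\varrho\ge\frac12$, and that
\begin{equation}\label{small}
\|(1-\varrho,\nabla\varphi)\|_{H^s}\le C_s\sqrt{E(u)}\ \ \text{for all}\ s\in\mathbb N.
\end{equation}
In these variables (\ref{TW}) reads
\begin{equation}\label{hydro}
\Delta\varrho-\varrho|\nabla\varphi|^2-c\varrho\,\partial_1\varphi+\varrho(1-\varrho^2)=0,\qquad{\rm div}(\varrho^2\nabla\varphi)+\frac c2\partial_1\varrho^2=0.
\end{equation}
We define the \emph{profile} $Z=(N,W)=(N,W_1,W_2)$ of $u$ by
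\begin{equation}\label{scale}
1-\varrho(x)=\eps^2N(y),\quad\nabla\varphi(x)=\eps^2W(y),\quad y=\Big(\eps x_1,\frac{\eps^2x_2}{\sqrt2}\Big).
\end{equation}
It determines $u$ up to a constant phase. Since $dx=\sqrt2\,\eps^{-3}dy$, we have
\begin{equation}\label{EP}
\begin{split}
E(u)&=\sqrt2\,\eps\Big(\|N\|_2^2+\frac12\|W\|_2^2+O(\eps^2)\Big),\\
P(u)&=\sqrt2\,\eps\inte\Big(N-\frac{\eps^2}2N^2\Big)W_1\,dy,
\end{split}
\end{equation}
where the error term is uniform for $Z$ in bounded subsets of $H^2$.

Introduce the polynomial
\[
H_\eps(Z):=N|W|^2-\frac c2N^2W_1+N^3-\eps^2\Big(\frac12N^2|W|^2+\frac14N^4\Big)
\]
and its gradient $f_\eps=(f^N,f^W):=(\partial_NH_\eps,\nabla_WH_\eps)$. Set
\[
k:=\Big(\xi_1,\frac{\eps\xi_2}{\sqrt2}\Big),\qquad D:=|k|^4+|\xi|^2.
\]
Because $\nabla\varphi$ is curl free, $\widehat W=\psi k$ for a scalar function $\psi$. The Fourier transform of (\ref{hydro}) is then
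\[
(2+\eps^2|k|^2)\widehat N-ck_1\psi=\eps^2\widehat{f^N(Z)},\qquad|k|^2\psi-ck_1\widehat N=\eps^2k\cdot\widehat{f^W(Z)}.
\]
The determinant of this system equals $\eps^2D$. Solving it, we arrive at
\begin{equation}\label{fix}
Z=K_\eps f_\eps(Z),\qquad K_\eps(\xi):=\frac1D\begin{pmatrix}|k|^2&ck_1k^T\\ ck_1k&(2+\eps^2|k|^2)\,k\otimes k\end{pmatrix}.
\end{equation}
These steps are reversible: for $\eps>0$, a solution $Z\in H^3$ of (\ref{fix}) with $\eps^2\|N\|_\infty\le\frac12$ is the profile of a solution $u\in\mathcal X$ of (\ref{TW}).

The symbol $K_\eps$ is real, even and symmetric. It satisfies
\begin{equation}\label{K}
|K_\eps|\le C(m+\eps^2)\ \ \text{for}\ \eps<\sqrt2,\qquad|K_\eps-K_{\eps'}|\le C|\eps-\eps'|\ \ \text{for}\ \eps,\eps'\in[0,1].
\end{equation}
The first bound follows from $k_1^2/D\le m$, $k_2^2/D\le\eps^2$ and $|k|^4\le D$. For the second, note that $\partial_\eps D=2\eps|k|^2\xi_2^2$. The terms of $K_\eps$ whose numerator is quadratic in $k$ have bounded $\eps$-derivatives, because $|k|,|\partial_\eps k|\le|\xi|$ and $|k|^2\partial_\eps D\le D^2$. The same is true for $\eps^2|k|^2k\otimes k/D$, because $|\eps\partial_\eps k|\le|k|$ and $\eps\partial_\eps D\le4D$.

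Equation (\ref{fix}) also makes sense for $\eps=0$. With $\bv:=(1,\sqrt2,0)$ we have
\begin{equation}\label{zero}
K_0=m\,\bv\otimes\bv\quad\text{and}\quad H_0(t\bv)=2t^3.
\end{equation}
Thus its $H^2$ solutions for $\eps=0$ are exactly the fields $\frac12w\bv$ with $w=3m(w^2)$. We put $Z_0:=\frac12Q\bv$.

\begin{lem}\label{lem:decay}
Let $\mathcal Z$ be a compact subset of $H^3(\R^2,\R^3)$, each element of which solves (\ref{fix}) for some $\eps\in[0,1]$. Then there exists $C>0$ such that
\[
|Z(y)|+|\nabla Z(y)|\le C\jp y^{-2}\ \ \text{for all}\ y\in\R^2\ \text{and}\ Z\in\mathcal Z.
\]
\end{lem}

The proof needs estimates on the kernel of $K_\eps$ and is postponed to Subsection 2.1. We continue with a priori bounds.

\begin{lem}\label{lem:apr}
There exist $E_0,C>0$ such that the profile of any nonconstant solution of (\ref{TW}) with $0<c<\sqrt2$ and $E(u)\le E_0$ satisfies
\[
\|Z\|_2^2\le C\frac{E(u)}\eps,\qquad\frac1C\le\|Z\|_\infty\le C\|Z\|_2^6.
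\]
Furthermore, $\eps^2\le C\sqrt{E(u)}$.
\end{lem}

\noindent\textbf{Proof.} The first bound follows from (\ref{small}) and (\ref{scale}). Let $\omega:=\|\widehat Z\|_1$. The $L^1$ norm of the Fourier transform is invariant under linear changes of variables. Hence (\ref{small}) with $s=2$ gives
\begin{equation}\label{om}
\eps^2\|Z\|_\infty\le\eps^2\omega\le C\sqrt{E(u)}.
\end{equation}
The field $g:=f_\eps(Z)$ is the sum of a quadratic term and of $\eps^2$ times a cubic term. By (\ref{om}) and Young's inequality,
\[
\|\hat g\|_1\le C\omega^2,\qquad\|\hat g\|_2\le C\omega\|Z\|_2,\qquad\|\hat g\|_\infty\le C\|Z\|_2^2.
\]
We then infer from (\ref{m}), (\ref{fix}) and (\ref{K}) that
\[
\omega\le C\|m\|_{5/3}\|\hat g\|_2^{4/5}\|\hat g\|_\infty^{1/5}+C\eps^2\|\hat g\|_1\le C\omega^{4/5}\|Z\|_2^{6/5}+C\sqrt{E(u)}\,\omega.
\]
If $E_0$ is small, the last term is absorbed, and $\|Z\|_\infty\le\omega\le C\|Z\|_2^6$.

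Finally, $0<\|Z\|_2\le C\|g\|_2\le C\|Z\|_\infty\|Z\|_2$ gives the lower bound on $\|Z\|_\infty$. Together with (\ref{om}), it yields $\eps^2\le C\sqrt{E(u)}$.\qed

\begin{prop}\label{prop:dec}
Let $\Lambda<3$ and $\eps_j\to0$. Let $Y_j$ be the profiles of nonconstant solutions $u_j$ of (\ref{TW}) with $c=\sqrt{2-\eps_j^2}$ and $E(u_j)\le\Lambda E_*\eps_j$. Then, along a subsequence, there exist $\ell\in\{1,2\}$ and points $a_j^i\in\R^2$, $1\le i\le\ell$, such that
\begin{equation}\label{dec}
Y_j-\sum_{i=1}^\ell Z_0(\cdot-a_j^i)\to0\ \ \text{in}\ \ H^3(\R^2),
\end{equation}
and $|a_j^1-a_j^2|\to\infty$ if $\ell=2$.
\end{prop}

\noindent\textbf{Proof.} By Lemma \ref{lem:apr}, $Y_j$ is bounded in $L^2\cap L^\infty$. The estimates (\ref{m}) and (\ref{K}) and the usual product inequality in $H^s\cap L^\infty$ give
\[
\|Y_j\|_{H^s}\le C_s\|Y_j\|_{H^{s-1}}+C_s\eps_j^2\|Y_j\|_{H^s},\quad s=1,2,\dots
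\]
These norms are finite by (\ref{small}), so $Y_j$ is bounded in every $H^s$. Consequently $Y_j=K_0f_0(Y_j)+O(\eps_j)$ in every $H^s$. Let $w_j$ be twice the first component of $Y_j$. We deduce from (\ref{zero}) that
\[
Y_j=\tfrac12w_j\bv+O(\eps_j)\quad\text{and}\quad w_j=3m(w_j^2)+O(\eps_j)\quad\text{in every}\ H^s.
\]
By (\ref{EP}), $E(u_j)/\eps_j=\|w_j\|_2^2/\sqrt2+o(1)$. Since $E_*=\|Q\|_2^2/\sqrt2$, this gives
\begin{equation}\label{mass}
\limsup_{j\to\infty}\|w_j\|_2^2\le\Lambda\|Q\|_2^2<3\|Q\|_2^2.
\end{equation}

We now extract lumps by the concentration-compactness argument of \cite{Li}. Consider any sequence $h_j$ which is bounded in every $H^s$, obeys the bound (\ref{mass}), and satisfies $h_j-3m(h_j^2)\to0$ in $L^2$. If $\|h_j\|_\infty\to0$, then $\|h_j\|_2\le3\|h_j\|_\infty\|h_j\|_2+o(1)\to0$.

Otherwise, along a subsequence, $h_j(\cdot+a_j)\to w\not\equiv0$ locally uniformly and weakly in every $H^s$, for suitable points $a_j$. The limit solves $w=3m(w^2)$. By Lemma \ref{lem:decay}, applied to the single field $\frac12w\bv$, both $w$ and $\nabla w$ are $O(\jp y^{-2})$. By (\ref{gap}) and (\ref{mass}), $w$ is a translate of $Q$, and we may shift $a_j$ so that $w=Q$. Set $\tilde h_j:=h_j-Q(\cdot-a_j)$. Then $\tilde h_j(\cdot+a_j)\to0$ locally uniformly and weakly in $L^2$. Therefore $Q(\cdot-a_j)\tilde h_j\to0$ in $L^2$, and
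\[
\tilde h_j-3m(\tilde h_j^2)\to0\ \ \text{in}\ L^2,\qquad\|\tilde h_j\|_2^2=\|h_j\|_2^2-\|Q\|_2^2+o(1).
\]
So $\tilde h_j$ is a sequence of the same kind.

Start this procedure from $h_j=w_j$. It produces at least one lump by the lower bound in Lemma \ref{lem:apr}, and at most two by (\ref{mass}). If there are two, their distance tends to infinity, since the first remainder tends to zero locally uniformly around $a_j^1$. The last remainder tends to zero in $L^2$, and hence in $H^3$ by interpolation.\qed

\subsection{Uniform algebraic decay as $\eps\to0$}

Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. We split
\begin{equation}\label{split}
K_\eps h=G_\eps\ast h+T_\eps h,
\end{equation}
where $G_\eps$ is the convolution kernel of $\chi K_\eps$ and $T_\eps:=(1-\chi)K_\eps$. The next lemma serves both for Lemma \ref{lem:decay} and for the interaction of two lumps in Section 3.

\begin{lem}\label{lem:ker}
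Uniformly for $\eps\in[0,1]$, we have
\begin{gather}
|\nabla^sG_\eps(y)|\le C_s\jp y^{-2-s},\quad s=0,1,2,\dots,\label{G}\\
\|T_\eps h\|_{L^2(B_1(y))}\le C\inte\jp{y-z}^{-4}\|h\|_{L^2(B_1(z))}\,dz.\label{T}
\end{gather}
Moreover, if $\eps_j\to0$ and $L_j\to\infty$, then
\begin{equation}\label{Gamma}
L_j^2G_{\eps_j}(L_jy)\to\Gamma(y)\,\bv\otimes\bv\ \ \text{in}\ C^1_{\rm loc}(\R^2\setminus\{0\}),\qquad\Gamma(y):=\frac{y_2^2-y_1^2}{2\pi|y|^4}.
\end{equation}
\end{lem}

\noindent\textbf{Proof.} Let $\mu:=\min\{1,|\xi|\}$, and let $S$ be either $D$ or an entry of $DK_\eps$. Then $S$ is the sum of a quadratic form in $\xi$ and a quartic form in $k$, with bounded coefficients. Considering $|\xi|\le1$ and $|\xi|\ge1$ separately, we see that $|\partial_\xi^\beta S|\le C_\beta\mu^{-|\beta|}D$. The quotient rule gives
\begin{equation}\label{sym}
|\partial_\xi^\beta K_\eps|\le C_\beta\mu^{-|\beta|}\ \ \text{for every multi-index}\ \beta.
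\end{equation}
Thus the part of $\chi K_\eps$ in a smooth dyadic shell $|\xi|\sim\lambda\le2$ has a kernel whose derivatives of order $s$ are bounded by $C_{s,M}\lambda^{2+s}\jp{\lambda y}^{-M}$ for every $M$. Summation over the shells proves (\ref{G}).

By (\ref{sym}), each derivative of the symbol $T_\eps$ is uniformly bounded. Multiplication by this symbol is therefore bounded on $H^4$, which means that the operator $T_\eps$ is bounded on $L^2(\jp y^8dy)$. By translation invariance,
\[
\|T_\eps(1_{B_1(z)}h)\|_{L^2(B_1(y))}\le C\jp{y-z}^{-4}\|h\|_{L^2(B_1(z))}.
\]
Since $h=\frac1\pi\int1_{B_1(z)}h\,dz$, we obtain (\ref{T}).

Finally, the kernel $L_j^2G_{\eps_j}(L_j\,\cdot)$ has the symbol $(\chi K_{\eps_j})(\xi/L_j)$. By (\ref{K}) and (\ref{zero}), these symbols converge boundedly and almost everywhere to $\xi_1^2|\xi|^{-2}\,\bv\otimes\bv$. So the kernels converge to $\frac1{2\pi}\partial_1^2\log|y|\,\bv\otimes\bv$ as distributions. By (\ref{G}) they are bounded in $C^2_{\rm loc}(\R^2\setminus\{0\})$, and (\ref{Gamma}) follows.\qed

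\medskip
\noindent\textbf{Proof of Lemma \ref{lem:decay}.} We use a weighted convolution argument in the spirit of \cite{BL,dBS}. For $Z\in\mathcal Z$, let $\zeta(y):=\|Z\|_{H^3(B_1(y))}$. These functions are uniformly bounded in $L^2\cap L^\infty$. By the compactness of $\mathcal Z$, $\|\zeta\|_{L^2(|y|>r)}\to0$ uniformly as $r\to\infty$.

As $H^3(B_1)$ is an algebra, $\|f_\eps(Z)\|_{H^3(B_1(y))}\le C\zeta(y)^2$. The operator $K_\eps$ commutes with derivatives, so (\ref{fix}) and (\ref{split})--(\ref{T}) imply
\[
\zeta(y)\le C\inte\jp{y-z}^{-2}\zeta(z)^2dz.
\]
The bounded weight $\theta_M(y):=\min\{\jp y^2,M\}$ satisfies $\theta_M(y)\le2\jp{y-z}^2+2\theta_M(z)$. We split the integral at $|z|=r$ and use that $\jp\cdot^{-2}\in L^2(\R^2)$, which gives
\[
\|\theta_M\zeta\|_\infty\le C\jp r^2\|\zeta\|_2^2+C\|\zeta\|_{L^2(|z|>r)}\|\theta_M\zeta\|_\infty.
\]
Choose $r$, independently of $Z$ and $M$, so that the last term can be absorbed. Letting $M\to\infty$, we get $\zeta\le C\jp y^{-2}$. The embedding $H^3(B_1)\subset C^1(\overline{B_1})$ concludes the proof.\qed

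\section{Proof of Theorems \ref{th1} and \ref{th2}}

We first establish the two tools mentioned in the Introduction. Let $A_0:=f_0'(Z_0)$ be the Hessian matrix of $H_0$ at $Z_0$. It is smooth, and it tends to zero at infinity together with its derivatives. In view of (\ref{m}), the operator $K_0A_0$ is compact on $L^2$ and on $H^3$.

If $\eta\in L^2$ and $\eta=K_0A_0\eta$, then (\ref{zero}) gives $\eta=\phi\bv$ with $\phi=6m(Q\phi)$. By (\ref{m}), $\phi$ belongs to every $H^s$. So Theorem B(1) applies and shows that
\begin{equation}\label{ker}
\ker(I-K_0A_0)={\rm span}\{\partial_1Z_0,\partial_2Z_0\}.
\end{equation}

\begin{lem}\label{lem:lin}
Let $\eps_j\to0$, $\ell\in\{1,2\}$ and $a_j^i\in\R^2$ for $1\le i\le\ell$, where $|a_j^1-a_j^2|\to\infty$ if $\ell=2$. Suppose that the matrix fields $A_j$ satisfy $\|A_j-\sum_iA_0(\cdot-a_j^i)\|_\infty\to0$. Then there exists $C>0$ such that, for all large $j$,
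\[
\|R\|_2\le C\|R-K_{\eps_j}A_jR\|_2
\]
whenever $R\in L^2(\R^2,\R^3)$ satisfies
\begin{equation}\label{orth}
\inte R\cdot\partial_\alpha Z_0(\cdot-a_j^i)\,dy=0,\quad\alpha=1,2,\ \ 1\le i\le\ell.
\end{equation}
\end{lem}

\noindent\textbf{Proof.} If the claim fails, then along a subsequence there are fields $R_j$ satisfying (\ref{orth}), normalized by $\|R_j\|_2=1$, such that $R_j-K_{\eps_j}A_jR_j\to0$ in $L^2$. By (\ref{K}),
\begin{equation}\label{Rj}
R_j=\sum_{i=1}^\ell K_0\big[A_0(\cdot-a_j^i)R_j\big]+o(1)\ \ \text{in}\ \ L^2.
\end{equation}
We may assume that $R_j(\cdot+a_j^i)\rightharpoonup\eta_i$ in $L^2$. Translate (\ref{Rj}) by $a_j^i$. The term centred at the other point, if there is one, tends weakly to zero, because $A_0$ vanishes at infinity. Hence $\eta_i=K_0A_0\eta_i$, and $\eta_i=0$ by (\ref{ker}) and (\ref{orth}). Since $K_0A_0$ is compact, each term of the sum in (\ref{Rj}) tends to zero in $L^2$. This contradicts $\|R_j\|_2=1$.\qed

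\medskip
The following Pohozaev identity is known, see \cite{G03,BGS09}. We include the short proof in the case that we use.

\begin{lem}\label{lem:poh}
If $u$ solves (\ref{TW}) with $0<c<\sqrt2$ and $E(u)\le E_0$, then
\begin{equation}\label{poh}
E(u)-cP(u)=\inte|\partial_2u|^2dx.
\end{equation}
\end{lem}

\noindent\textbf{Proof.} The system (\ref{hydro}) is the Euler-Lagrange system of
\[
\mathcal L:=\tfrac12|\nabla\varrho|^2+\tfrac12\varrho^2|\nabla\varphi|^2+\tfrac14(1-\varrho^2)^2-\tfrac c2(1-\varrho^2)\partial_1\varphi.
\]
Multiplying its two equations by $\partial_2\varrho$ and $\partial_2\varphi$ and adding, we find
\[
\partial_1\Big[\partial_1\varrho\,\partial_2\varrho+\Big(\varrho^2\partial_1\varphi-\frac c2(1-\varrho^2)\Big)\partial_2\varphi\Big]+\partial_2\big[|\partial_2u|^2-\mathcal L\big]=0.
\]
Both brackets are integrable by (\ref{small}). Testing with $x_2\chi(x/r)$ and letting $r\to\infty$ gives (\ref{poh}).\qed

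\medskip
We next construct the branch with which all other waves will be compared.

\begin{prop}\label{prop:br}
There exist $\eps_0>0$ and a continuous curve $\eps\mapsto Z_\eps\in H^3$, $0\le\eps\le\eps_0$, of solutions of (\ref{fix}) which starts at $Z_0$. For $\eps>0$, $Z_\eps$ is the profile of a nonconstant wave $U_\eps$ that has no zeros and has the symmetries stated in Theorem \ref{th1}. The function $\eps\mapsto P(U_\eps)$ is continuous and strictly increasing, and as $\eps\to0$,
\begin{equation}\label{asy}
E(U_\eps)\sim E_*\eps,\qquad P(U_\eps)\sim\frac{4\pi}3\eps,\qquad\sqrt2P(U_\eps)-E(U_\eps)\sim\frac{\sqrt2\,\pi}9\eps^3.
\end{equation}
\end{prop}

\noindent\textbf{Proof.} Let $X\subset H^3$ consist of the fields for which $N$ and $W_1$ are even in each variable and $W_2$ is odd in each variable. Both $f_\eps$ and $K_\eps$ preserve $X$, and $X$ is orthogonal in $L^2$ to $\partial_1Z_0$ and $\partial_2Z_0$. By (\ref{ker}) and the Fredholm alternative, $I-K_0A_0$ is invertible on $X$. By (\ref{K}), the map $(\eps,Z)\mapsto Z-K_\eps f_\eps(Z)$ and its derivative in $Z$ are continuous on $[0,1]\times X$. The implicit function theorem now provides the curve $Z_\eps$. The wave $U_\eps$, normalized by $\varphi(0)=0$, has the required symmetries, and the first two relations in (\ref{asy}) follow from (\ref{EP}).

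For the difference $R:=Z_\eps-Z_{\eps'}$, we have
\[
R-K_\eps AR=K_\eps f_\eps(Z_{\eps'})-K_{\eps'}f_{\eps'}(Z_{\eps'}),\qquad A:=\int_0^1f_\eps'(Z_{\eps'}+tR)\,dt.
\]
The right-hand side is $O(|\eps-\eps'|)$ in $L^2$, and $A\to A_0$ uniformly as $\eps,\eps'\to0$. Lemma \ref{lem:lin} with $\ell=1$ and $a_j^1=0$ shows that, after decreasing $\eps_0$,
\[
\|Z_\eps-Z_{\eps'}\|_2\le C|\eps-\eps'|\ \ \text{for}\ \ \eps,\eps'\in[0,\eps_0].
\]
Thus (\ref{EP}) gives $P(U_\eps)=\eps\,\Pi(\eps)$, where $\Pi$ is Lipschitz and $\Pi(0)=4\pi/3$. Hence $P(U_\eps)$ is strictly increasing if $\eps_0$ is small.

It remains to prove the last relation in (\ref{asy}). The third row of $\eps^{-1}K_\eps$ is uniformly bounded and converges pointwise to $\xi_1\xi_2(\xi_1^4+|\xi|^2)^{-1}\bv^T$. Moreover $f_\eps(Z_\eps)\to f_0(Z_0)$ in $L^2$, and $\bv\cdot f_0(Z_0)=\frac32Q^2$. So the third component $W_2$ of $Z_\eps$ satisfies $\eps^{-1}\widehat{W_2}\to\frac{\xi_2}{2\xi_1}\widehat Q$ in $L^2$, that is,
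\[
\eps^{-1}W_2\to\partial_1\partial_2\log(3+|y|^2)=-\frac{4y_1y_2}{(3+|y|^2)^2}\ \ \text{in}\ \ L^2.
\]
The square of the $L^2$ norm of this limit is $2\pi/9$. Therefore
\[
\inte|\partial_2U_\eps|^2dx=\sqrt2\,\eps\inte\Big[\frac{\eps^4}2(\partial_2N)^2+(1-\eps^2N)^2W_2^2\Big]dy\sim\frac{2\sqrt2\,\pi}9\eps^3.
\]
On the other hand, $(\sqrt2-c)P(U_\eps)\sim\frac{\sqrt2\,\pi}3\eps^3$. Subtracting and using (\ref{poh}) completes the proof.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{th2}.} By (\ref{asy}), $U_\eps$ satisfies the energy bound when $\eps$ is small. Suppose that uniqueness fails. Then there are $\eps_j\to0$ and profiles $Y_j$ as in Proposition \ref{prop:dec} such that $Y_j$ is not a translate of $Z_{\eps_j}$. We may assume that (\ref{dec}) holds.

We first adjust the centres. Consider the $2\ell$ integrals in (\ref{orth}), with $a_j^i$ replaced by $a_j^i+b^i$ and $R=Y_j-\sum_iZ_{\eps_j}(\cdot-a_j^i-b^i)$, as functions of $(b^i)_i\in\R^{2\ell}$. They converge in $C^1_{\rm loc}$ to
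\[
\inte\big(Z_0(\cdot+b^i)-Z_0\big)\cdot\partial_\alpha Z_0\,dy.
\]
The limit map vanishes at the origin and has an invertible differential there. Hence, after moving the points $a_j^i$ by $o(1)$, the remainder
\[
R_j:=Y_j-\sum_{i=1}^\ell Z_{\eps_j}(\cdot-a_j^i)
\]
satisfies (\ref{orth}) and tends to zero in $H^3$. By a translation we arrange that $a_j^1=0$. From now on we drop the index $j$, and write $K=K_\eps$ and $f=f_\eps$.

\smallskip
(1). \emph{Case $\ell=1$.} Subtracting the equations of $Y$ and $Z_\eps$ gives $R=KAR$, where $A=\int_0^1f'(Z_\eps+tR)\,dt\to A_0$ uniformly. Lemma \ref{lem:lin} yields $R=0$ for large $j$, contrary to our assumption.

\smallskip
(2). \emph{Case $\ell=2$.} Put $a:=a_j^2$, $L:=|a|\to\infty$, $Z^1:=Z_\eps$ and $Z^2:=Z_\eps(\cdot-a)$. Then
\begin{equation}\label{R}
R=K\big[f(Y)-f(Z^1)-f(Z^2)\big].
\end{equation}
Lemma \ref{lem:decay}, applied to the curve of Proposition \ref{prop:br}, gives $|Z_\eps|+|\nabla Z_\eps|\le C\jp y^{-2}$ uniformly in $\eps$. In particular,
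\begin{equation}\label{cross}
\big\|(|Z^1|+|\nabla Z^1|)\,|Z^2|\big\|_2\le CL^{-2}.
\end{equation}
Let $A:=\int_0^1f'(Z^1+Z^2+tR)\,dt$. Since $f_0'$ is linear, $A-A_0-A_0(\cdot-a)\to0$ uniformly. By (\ref{R}),
\[
R-KAR=K\big[f(Z^1+Z^2)-f(Z^1)-f(Z^2)\big],
\]
and the bracket is bounded by $C|Z^1||Z^2|$. Lemma \ref{lem:lin} and (\ref{cross}) thus give
\begin{equation}\label{Rest}
\|R\|_2\le CL^{-2}.
\end{equation}

We now derive the balance of forces on the first lump. Set $g:=f(Z^1)$, so that
\[
|g|+|\nabla g|\le C\jp y^{-4},\qquad K\partial_\alpha g=\partial_\alpha Z^1,\qquad Z^2=(Kg)(\cdot-a).
\]
Take the scalar product of (\ref{R}) with $\partial_\alpha g=f'(Z^1)\partial_\alpha Z^1$. As $K$ and $f'(Z^1)$ are symmetric, we obtain
\begin{equation}\label{bal}
\inte\big[f(Y)-f(Z^1)-f(Z^2)-f'(Z^1)R\big]\cdot\partial_\alpha Z^1\,dy=0.
\end{equation}
Because $f$ contains only quadratic and cubic terms, the bracket in (\ref{bal}) equals
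\[
f'(Z^1)Z^2+O\big(|Z^1||Z^2|^2+|Z^2||R|+|R|^2\big).
\]
By (\ref{cross}), (\ref{Rest}) and the Cauchy-Schwarz inequality, the error terms contribute $O(L^{-4})$. Hence
\begin{equation}\label{J}
J_\alpha:=\inte\partial_\alpha g(y)\cdot(Kg)(y-a)\,dy=O(L^{-4}),\quad\alpha=1,2.
\end{equation}

We next evaluate $J_\alpha$ by means of (\ref{split}). By (\ref{T}), $\|T_\eps g\|_{L^2(B_1(y))}\le C\jp y^{-4}$. So the contribution of $T_\eps$ is at most $C\int\jp y^{-4}\jp{y-a}^{-4}dy\le CL^{-4}$. After an integration by parts, we get
\[
J_\alpha=-\iint g(y)\cdot\partial_\alpha G_\eps(y-z-a)\,g(z)\,dy\,dz+O(L^{-4}).
\]
Since $\nabla G_\eps$ is bounded in $L^1$ by (\ref{G}), the region where $|y|>L/4$ or $|z|>L/4$ also contributes $O(L^{-4})$. In the remaining region, $L^3|\nabla G_\eps(y-z-a)|\le C$. Passing to a subsequence, we assume that $-a/L\to\sigma$ with $|\sigma|=1$. Then (\ref{Gamma}) and dominated convergence give
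\[
L^3J_\alpha\to-\partial_\alpha\Gamma(\sigma)\Big(\inte\bv\cdot f_0(Z_0)\,dy\Big)^2=-16\pi^2\,\partial_\alpha\Gamma(\sigma),
\]
where we used $\frac32\|Q\|_2^2=4\pi$. But $\Gamma=-\frac1{2\pi}{\rm Re}\,(y_1+iy_2)^{-2}$, so $|\nabla\Gamma(\sigma)|=1/\pi$ for every unit vector $\sigma$. Thus $L^3|(J_1,J_2)|\to16\pi$, which contradicts (\ref{J}).

Both cases are impossible, and Theorem \ref{th2} is proved.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{th1}.} By Proposition \ref{prop:br}, for each small $p>0$ there is exactly one $\eps=\eps(p)\in(0,\eps_0)$ with $P(U_\eps)=p$. The function $\eps(p)$ is continuous and strictly increasing, and $\eps(p)\sim3p/(4\pi)$.

Let $u$ be any minimizer of $e(p)$. By Theorem A, it is a nonconstant solution of (\ref{TW}) with some speed $\tilde c\in(0,\sqrt2)$. Set $\tilde\eps:=\sqrt{2-\tilde c^2}$. Below, $o(1)$ refers to $p\to0$ and is uniform with respect to $u\in\mathcal S_p$. Since $E(u)\le E(U_\eps)=o(1)$, Lemma \ref{lem:apr} gives $\tilde\eps=o(1)$.

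The Pohozaev identity (\ref{poh}) implies $\tilde c\,p\le E(u)$. Together with (\ref{asy}), this yields
\[
\frac{\tilde\eps^2p}{\sqrt2+\tilde c}=(\sqrt2-\tilde c)\,p\ge\sqrt2\,p-E(u)\ge\sqrt2P(U_\eps)-E(U_\eps)=\Big(\frac{\sqrt2\,\pi}9+o(1)\Big)\eps^3.
\]
As $p=(\frac{4\pi}3+o(1))\eps$, we deduce that $\tilde\eps^2\ge(\frac13+o(1))\eps^2$. Therefore
\[
E(u)\le E(U_\eps)\le\big(\sqrt3+o(1)\big)E_*\tilde\eps\le2E_*\tilde\eps
\]
for small $p$. By Theorem \ref{th2} with $\Lambda=2$, $u$ coincides with $U_{\tilde\eps}$ up to phase and translation. In particular $P(U_{\tilde\eps})=p$, so $\tilde\eps=\eps(p)$. Since $\mathcal S_p$ is not empty, we conclude that
\[
\mathcal S_p=\big\{e^{i\vartheta}U_{\eps(p)}(\cdot-b):\ \vartheta\in\R,\ b\in\R^2\big\}\ \ \text{for all small}\ p>0.
\]

Statement (1) now follows from Proposition \ref{prop:br} and Theorem A(3). By Theorem A(2), the concave function $e$ satisfies $e'(p)=\sqrt{2-\eps(p)^2}$ at every small $p$ where it is differentiable. The right-hand side is continuous and strictly decreasing, and it tends to $\sqrt2$ as $p\to0$. Since $e$ is locally absolutely continuous, it is $C^1$ and strictly concave on $(0,p_0)$, and statement (2) follows.\qed

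\end{document}
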